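# Varieties of nonassociative algebras with polynomial growth: quasi-polynomiality of the codimensions below the cubic threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $n$-th *codimension* $c_n$ of a variety of algebras over a field of characteristic zero is the dimension of its space of multilinear polynomials in $n$ variables. Without associativity, $c_n$ can grow like $n^\alpha$ with $\alpha$ not an integer. We prove that, for a commutative or anticommutative variety with $\limsup c_n/n^3<1/6$, the sequence $c_n$ is eventually a quasi-polynomial of degree at most two. The constant $1/6$ is optimal. In particular there is no growth strictly between quadratic and cubic, a fact previously known for metabelian varieties. Since every real $\alpha\geq 3$ occurs, this determines all degrees of polynomial growth in both classes.

**Keywords:** nonassociative algebra, polynomial identity, codimension, polynomial growth, Hilbert function.

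## Introduction

The codimension sequence measures how far the identities of a variety collapse its free algebra. For associative algebras, a polynomially bounded codimension sequence is asymptotic to $an^k$ with $k$ an integer [1]. General nonassociative algebras behave very differently. Every real number greater than $1$ is an exponential growth rate, and intermediate growth occurs [3, 4]. Both phenomena persist for commutative algebras [12].

In the polynomial range, Zaicev and Mishchenko [15] found a variety whose growth has a fractional degree between $3$ and $4$. Mishchenko and Valenti then undertook to determine which degrees are possible. They excluded the degrees between $0$ and $1$ for all varieties, and those between $1$ and $2$ for commutative varieties [8].

The next interval is more delicate. Mishchenko [6] constructed a variety with growth strictly between quadratic and cubic. No such growth occurs under the identity $x(yz)=0$ [10], nor for commutative or anticommutative varieties that are *metabelian*, meaning that they satisfy $(xy)(zt)=0$ [11]. Under these identities every nonzero monomial is obtained by multiplying by one variable at a time. To our knowledge, the case of general commutative or anticommutative varieties has remained open.

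We settle it here with a stronger conclusion: below the cubic threshold, the codimensions are eventually a quasi-polynomial (Theorem 1.2). The resulting list of growth degrees is given in Table 1.

| Class of varieties | Degrees of polynomial growth |
|---|---|
| commutative | $\{0,1,2\}\cup[3,\infty)$ |
| anticommutative | $\{1,2\}\cup[3,\infty)$ |
| arbitrary | $\{0,1\}\cup[2,\infty)$ |

*Table 1. Overview, for non-nilpotent varieties.*

Our main contribution is Theorem 1.2 and the first two lines of the table. The last line follows from the same lemmas, Bergman's gap theorem and known constructions. We include it for comparison and claim no priority for it.

The proof cuts the counting function into finitely many layers and expresses each through Hilbert functions. Pouzet and Thiéry [13] use this technique for profiles of relational structures. Our layers involve subspaces that are stable under derivations but need not be submodules. Hilbert series of such subspaces are studied by other means in [2].

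Section 1 contains the definitions and the statements. Section 2 attaches a graded module to a variety of slow growth. Section 3 proves the main theorem, and Section 4 derives the table. The examples are collected in Appendix A.

## 1. Codimensions and quasi-polynomiality of varieties of subcubic growth

### 1.1. Varieties and their codimensions

Let $K$ be a field of characteristic zero. Algebras are not assumed to be associative or unital. For a variety $\mathcal V$, let $P_n$ be the space of multilinear elements in $x_1,\dots,x_n$ of its free algebra. It is an $S_n$-module, and $c_n=c_n(\mathcal V):=\dim P_n$. The variety is *nilpotent* if $c_n$ is eventually zero. Otherwise its *growth degree* is
$$\deg\mathcal V:=\limsup_{n\to\infty}\frac{\log c_n}{\log n}.$$
For $\eta=\pm1$, we call $\mathcal V$ *$\eta$-commutative* if it satisfies $xy=\eta\,yx$.

An *ideal* is a sequence of submodules $I_n\subseteq P_n$ that is stable under left and right multiplication by $x_{n+1}$ and under the substitution $x_n\mapsto x_nx_{n+1}$. It defines a subvariety $\mathcal V/I$ with codimensions $c_n-\dim I_n$.

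We view a monomial $c$ as a binary tree whose $|c|$ leaves are its variables. The *depth* of a node is its distance from the root. A *cherry* is a submonomial that is a product of two variables. A *comb* is a monomial with exactly one cherry.

### 1.2. Growth degrees

**Problem 1.1.** Which real numbers are growth degrees of commutative varieties, of anticommutative varieties, and of arbitrary varieties?

A *quasi-polynomial* is a polynomial in $n$ whose coefficients are periodic functions of $n$. Our main result is the following.

**Theorem 1.2.** *Let $\mathcal V$ be a commutative or anticommutative variety such that*
$$\limsup_{n\to\infty} \frac{c_n}{n^3}<\frac16 .$$
*Then $c_n$ is eventually a quasi-polynomial. Moreover, either $\mathcal V$ is nilpotent, or $c_n\sim an^k$ with $a>0$ and $k\in\{0,1,2\}$.*

Both classes contain a variety with $c_n\sim n^3/6$ (Example A.3). For arbitrary varieties the last gap comes one degree earlier.

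**Theorem 1.3.** *If a variety satisfies $c_n=o(n^2)$, then $c_n=O(n)$.*

**Corollary 1.4.** *The finite growth degrees are exactly those of Table 1. Each listed degree $\alpha$ is attained by a variety with $c_n=\Theta(n^\alpha)$.*

## 2. Varieties of bounded level

### 2.1. On certain modules over the symmetric group

The *level* of a partition $\lambda$ of $n$, and of the corresponding irreducible module, is $n-\lambda_1$. The *component of level $k$* of a module is the sum of its irreducible submodules of level $k$. The partitions of level at most two are
$$(n),\quad (n-1,1),\quad (n-2,2),\quad (n-2,1,1).$$
Their modules have dimensions $1$, $n-1$, $n(n-3)/2$ and $n(n-3)/2+1$.

**Lemma 2.1.** *Let $M$ be an $S_n$-module, with $n\ge 6$.*

*(a) If a vector is alternating in each of some disjoint sets of sizes $k_1,\dots,k_r$, then its components of level less than $\sum(k_i-1)$ vanish.*

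*(b) An $S_n$-linear map from $M$ to an $S_{n+s}$-module sends the components of level at least $k$ into the sum of the components of level at least $k$.*

*(c) In an irreducible module of level $k\le2$, the vectors that are alternating in each of $\{1,2\},\dots,\{2k-1,2k\}$ form a line. For $k=2$, the permutation $(13)(24)$ acts on this line by $1$ for $(n-2,2)$ and by $-1$ for $(n-2,1,1)$.*

*Proof.* Part (a) is Young's rule, applied to conjugate partitions. Part (b) holds because removing boxes does not increase the level. The first assertion of (c) is Pieri's rule. For $k=2$ the two lines are spanned by $(v_1-v_2)(v_3-v_4)$ and $(v_1-v_2)\wedge(v_3-v_4)$, in the symmetric and exterior squares of the permutation module. ∎

For $\varepsilon=\pm1$, define an action $*$ on $P_n$ by $\sigma*f=\sigma f$ if $\varepsilon=1$, and by $\sigma*f=\operatorname{sgn}(\sigma)\,\sigma f$ if $\varepsilon=-1$. We say that $\mathcal V$ has *type $(\varepsilon,d)$* if, for all large $n$, every constituent of $P_n$ for this action has level at most $d$.

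We use a theorem of Rasala [14] in the following form. For fixed $k$, the least dimension of an irreducible $S_n$-module such that both $\lambda$ and its conjugate have level at least $k$ is asymptotic to $n^k/k!$.

**Lemma 2.2.** *If $\limsup c_n/n^{d+1}<1/(d+1)!$, then $\mathcal V$ has subvarieties $\mathcal V^{\pm}$ of types $(\pm1,d)$ such that $c_n=c_n(\mathcal V^+)+c_n(\mathcal V^-)$ for large $n$.*

*Proof.* By Rasala's theorem, $P_n=P_n^+\oplus P_n^-$ for $n\ge n_0$. Here the partitions in $P_n^+$ have at most $d$ boxes outside the first row, and those in $P_n^-$ have at most $d$ boxes outside the first column.

The operations defining ideals are $S_{n-1}$-linear. For large $n$, the restrictions of $P_n^{\pm}$ and $P_{n+1}^{\mp}$ to $S_{n-1}$ have no common constituent. So, after increasing $n_0$, both $(P_n^+)_{n\ge n_0}$ and $(P_n^-)_{n\ge n_0}$ are ideals. Take the two quotients. ∎

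### 2.2. The top module

For the rest of Section 2, $\mathcal V$ has type $(\varepsilon,d)$ with $d\le2$. The words *symmetric*, *alternating* and *level* now refer to the action $*$. Fix a large $n_0$ beyond which the bound on levels holds.

For $n\geq n_0$, name the variables
$$z_1,z_1',\dots,z_d,z_d',\ y_1,\dots,y_m\qquad(m=n-2d).$$
Let $E(n)\subseteq P_n$ consist of the elements that are alternating in each pair $(z_i,z_i')$. The *top module* is $E:=\bigoplus_{n\ge n_0}E(n)$. Lemma 2.1 gives two facts:

- every element of $E(n)$ is symmetric in the $y$'s;
- $E(n)$ generates the component of level $d$ of $P_n$, and $\dim E(n)$ is the number of irreducible summands of that component.

Let $g\in P_n$, and let $(p_1,q_1),\dots,(p_d,q_d)$ be disjoint pairs of variables, which we call *marked*. Choose $\tau\in S_n$ with $\tau(p_i)=z_i$ and $\tau(q_i)=z_i'$, and set
$$\Phi_g(p_1,q_1;\dots;p_d,q_d):=\prod_{i=1}^d\frac{1-(z_i\,z_i')}{2}*\tau*g\ \in E(n).$$
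By the symmetry in the $y$'s, this does not depend on $\tau$. When only one pair varies, we display only that pair. For any unmarked variable $r$,
$$\Phi_g(p,q)=-\Phi_g(q,p),\qquad \Phi_g(p,q)=\Phi_g(p,r)+\Phi_g(r,q). \tag{2.1}$$
Indeed, $\Phi_g(p,q)+\Phi_g(q,r)+\Phi_g(r,p)$ is alternating in three variables and in $d-1$ further pairs. It therefore vanishes by Lemma 2.1(a).

With $y:=y_{m+1}$, define maps $E(n)\to E(n+1)$ by
$$te=e|_{y_1\mapsto y_1y},\qquad Be=e\,y,\qquad S_ie=e|_{z_i\mapsto z_iy}+e|_{z_i'\mapsto z_i'y}.$$
Define $B'$ and $S_i'$ likewise, with $y$ multiplying on the left. By symmetry, any $y_l$ may replace $y_1$ in the definition of $t$. If $g'$ is obtained from $g$ by replacing an unmarked variable with a cherry, then
$$\Phi_{g'}=\pm\, t\,\Phi_g. \tag{2.2}$$
Throughout, $\pm$ denotes a sign that may depend on the degree and on the naming of the variables, but not on the element considered. It is $+$ when $\varepsilon=1$ and $\mathcal V$ is commutative.

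**Lemma 2.3.** *We have $UV=\varepsilon VU$ whenever $U$ and $V$ belong to different sets among $\{t\}$, $\{B,B'\}$, $\{S_1,S_1'\}$, $\{S_2,S_2'\}$. Also $t^2=\varepsilon t^2$.*

*Proof.* The elements $UVe$ and $VUe$ differ by the exchange of $y_{m+1}$ and $y_{m+2}$, in which both are symmetric. For $t^2$, substitute in $y_1$ and in $y_2$, in the two possible orders. ∎

**Lemma 2.4.** *For large $n$, the space $E(n)$ is spanned by the images of $E(n-1)$ under:*

*(a) $t$, if $d=0$;*

*(b) $t,B,B'$, and also $t,S_1,S_1'$, if $d=1$;*

*(c) $t,B,S_1,S_2$, if $d=2$ and $\mathcal V$ is $\eta$-commutative.*

*Proof.* The space $E(n)$ is spanned by the elements $\Phi_T(p_1,q_1;\dots)$ with $T$ a monomial. We work modulo $tE$. By (2.2), such an element vanishes if $T$ has a cherry with no marked leaf. This proves (a), and lets us assume that $T$ has at most $2d$ cherries.

Call a leaf *free* if it is not in a cherry, not the sibling of a cherry, and not a child of the root. All but at most $6d+1$ leaves are free. By (2.1), we may assume that each $q_i$ is free. We may then assume that every cherry contains some $p_i$. Note that if a child of the root is an unmarked leaf, the element lies in $BE$ or $B'E$.

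**Claim.** *Suppose that $p:=p_i$ forms a cherry with an unmarked leaf $u$, and that the sibling of this cherry is an unmarked leaf $r$. Then the element lies in $tE+S_iE+S_i'E$.*

*Proof of the Claim.* Say that the cherry is $pu$; for $up$, use $S_i'$. Put $q:=q_i$. Let $T_0$ be obtained from $T$ by contracting the cherry to $p$, and let $T_1:=T_0|_{q\mapsto qu}$. Then
$$\pm S_i\Phi_{T_0}(p,q)=\Phi_T(p,q)+\Phi_{T_1}(p,q).$$
Choose another unmarked leaf $w$, and write
$$\Phi_{T_1}(p,q)=\Phi_{T_1}(p,w)+\Phi_{T_1}(w,q).$$
In the first term, the cherry $qu$ has no marked leaf. In the second, the cherry formed by $p$ and $r$ has none. Both terms lie in $tE$. ∎

If $d=1$, then $T$ is a comb whose cherry contains $p_1$. A child of the root is an unmarked leaf, and the Claim also applies. This gives both assertions of (b).

Let $d=2$. Then $B'=\eta B$ and $S_i'=\eta S_i$, and we may assume that no child of the root is an unmarked leaf. Two cases remain.

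- The monomial $T$ is the product of one of $p_1,p_2$ and a comb whose cherry contains the other.
- The monomial $T$ is the product of two combs, whose cherries contain $p_1$ and $p_2$ respectively.

In the first case the Claim applies to the comb, and in the second to the longer comb. ∎

When $\mathcal V$ is $\eta$-commutative, let $R$ be the graded algebra generated by $t,B,S_1,\dots,S_d$, subject to the relations of Lemma 2.3. It is a polynomial ring if $\varepsilon=1$. It is a skew polynomial ring with $t^2=0$ if $\varepsilon=-1$.

**Corollary 2.5.** *If $\mathcal V$ is $\eta$-commutative, then $E$ is a finitely generated $R$-module and $\dim E(n)$ is eventually a polynomial. This polynomial is constant if $d=0$, and has degree at most one if $d=1$. The multiplicity in $P_n$ of each partition of level $d$ is eventually a quasi-polynomial.*

*Proof.* Finite generation and the degree bounds follow from Lemma 2.4. The usual inductive proof of the Hilbert–Serre theorem applies to $R$, since the kernel and image of each generator acting on a graded module are submodules. All generators have degree one, so $\dim E(n)$ is eventually a polynomial.

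For $d=2$, the two multiplicities are the dimensions of the eigenspaces of the exchange of the two pairs, by Lemma 2.1(c). These eigenspaces are finitely generated modules over the commutative ring $K[t^2,B^2,S_1^2+S_2^2,S_1^2S_2^2]$. ∎

### 2.3. The ideal generated by the top module

Let $d\ge1$, and let $I$ be the ideal generated by $E$. Then $\mathcal V/I$ has type $(\varepsilon,d-1)$. We now describe the components of $I_n$ of level less than $d$.

Fix an index $i$. For $e\in E$, write $e(c,c')$ for the result of substituting monomials $c,c'$ for $z_i,z_i'$. When only the shape of a monomial matters, we write each of its variables as $x$; the variables are still distinct.

Let $g=e(c,c')$, let $p$ be a leaf of $c$, and let $c^+$ be obtained from $c$ by replacing $p$ with a cherry. Put $f:=2\Phi_g(p,y_1)\in E$, the other pair, if any, being marked as in $e$. Then
$$e(c^+,c')=\pm(te)(c,c')\pm f(xx,x), \tag{2.3}$$
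up to a renaming, in each term, of the variables outside the other pair. To see this, write
$$g=(p\,y_1)*g+\bigl(g-(p\,y_1)*g\bigr)$$
and substitute the cherry for $p$. In the first summand, $p$ occupies the place of $y_1$ in $e$. The second summand is $\pm f$, with $(p,y_1)$ as its $i$-th pair.

Let $0\le k\le d$ and $j=d-k$. Define $\kappa_j:E(n)\to P_{n+j}$ by substituting $z_iy_{m+i-k}$ for $z_i$, for each $i>k$. Thus $\kappa_je$ is alternating in the first $k$ pairs.

If $f\in P_n$ is alternating in the first $k$ pairs, let $\overline f$ denote its component of level $k$. By Lemma 2.1(a), $f$ has no component of lower level, and $\overline f$ is symmetric in the remaining $n-2k$ variables. So renaming those variables in $f$ changes $\overline f$ only by a sign $\pm$.

**Proposition 2.6.** *Let $0\le k<d$ and $j=d-k$. For large $n$, the multiplicity of $(n-k,k)$ in $I_n$ is the rank of the map $e\mapsto\overline{\kappa_je}$ on $E(n-j)$.*

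*Proof.* Put $G_l:=\kappa_lE(n-l)$ for $0\le l\le d$.

**Claim 1.** *The module $I_n$ is generated by $G_0,\dots,G_d$.*

*Proof of Claim 1.* Multiplications by monomials and substitutions in the $y$'s preserve $E$. Hence $I_n$ is spanned by renamings of the elements obtained from some $e\in E$ by substituting monomials $c_i,c_i'$ for $z_i,z_i'$.

Suppose that $|c_i|+|c_i'|\geq4$. By alternation, we may assume that $c_i$ is not a variable. Then (2.3) replaces the element with two others in which $|c_i|+|c_i'|$ is smaller and the other pair is unchanged. Repeating this, we reduce every pair to the shape $(x,x)$ or $(xx,x)$. Finally, $E$ is stable under the exchange of the pairs. ∎

**Claim 2.** *If $d=2$, the quotient of $I_n$ by the submodule generated by $G_0$ and $G_1$ has level zero.*

*Proof of Claim 2.* The element $g=\kappa_2e$ is symmetric in the $y$-variables of $e$. If $p$ is one of its six other variables, then $g-(p\,y_1)*g$ is a renaming of an element of $G_1$. So the class of $g$ is fixed by a generating set of $S_n$. ∎

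For $l<j$, the elements of $G_l$ have no component of level $k$. An index $l>j$ occurs only when $d=2$ and $k=1$, and then Claim 2 lets us discard it. Therefore $\overline{G_j}$ generates the component of level $k$ of $I_n$. It consists of vectors that are alternating in the first $k$ pairs, so Lemma 2.1(c) gives the result. ∎

## 3. Proof of Theorem 1.2

### 3.1. Preliminary steps

Let $\mathcal V$ be $\eta$-commutative of type $(\varepsilon,d)$, with $d\in\{1,2\}$. Fix $0\le k<d$, put $j=d-k$, and define
$$Y:=\bigoplus_{n\geq n_0}Y(n),\qquad Y(n):=\{e\in E(n):\overline{\kappa_je}=0\}.$$
Our aim is to show that $\dim Y(n)$ is eventually a quasi-polynomial.

If $\eta=-\varepsilon$, then $\kappa_je$ is also alternating in the two variables of an inserted cherry. Thus $Y=E$, and Corollary 2.5 applies. We therefore assume $\eta=\varepsilon$ until Proposition 3.4.

Set $A_i:=S_i-t$. The elements $t,B,A_1,\dots,A_d$ generate $R$ and satisfy the same relations as $t,B,S_1,\dots,S_d$.

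**Lemma 3.1.** *Let $e\in E$, let $g=e(c,c')$ be a substitution in the $i$-th pair, and put $s=|c|+|c'|-2$. If $p$ is a leaf of depth $a$ in $c$, then*
$$2\Phi_g(p,y_1)=\pm A_i^at^{s-a}e.$$

*Proof.* Write $z,z',A,S$ for $z_i,z_i',A_i,S_i$. Let $g_a$ be obtained from $e$ by replacing $z$ with its left-normed product by $a$ new variables. Up to sign and renaming, $g$ arises from $g_a$ by $s-a$ replacements of an unmarked variable with a cherry. By (2.2), it suffices to prove that
$$2\Phi_{g_a}(z,y_1)=\pm A^ae .$$

Since $e$ is alternating, $\Phi_e(y_1,z')=\Phi_e(z,y_1)$. So (2.1) gives $e=2\Phi_e(z,y_1)$, which is the case $a=0$.

Next, taking $\tau=(z\,y_1)$ in the definition of $\Phi$ gives $2\Phi_{g_1}(y_1,z')=2t\,\Phi_e(y_1,z')=te$. Hence
$$Se=2\Phi_{g_1}(z,z')=2\Phi_{g_1}(z,y_1)+te,$$
which is the case $a=1$.

For the induction step, consider $f=g_a-(z\,y_1)*g_a$. It is a renaming of $\pm A^ae$, with $(z,y_1)$ as its $i$-th pair. Substituting $zy$ for $z$, with $y$ new, turns $f$ into $g_{a+1}-h$, where the cherry $zy$ of $h$ occupies the place of $y_1$ in $e$. The case $a=1$, applied to $f$, gives
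$$\pm A^{a+1}e=2\Phi_{g_{a+1}}(z,y_2)-2\Phi_h(z,y_2).$$
The element $h$ comes from $te$ by a substitution in its $i$-th pair, and $z,y_2$ play the role of $y$-variables of $te$. So $h$ is symmetric in $z,y_2$, and the last term vanishes. Finally, $g_{a+1}$ is symmetric in $y_1,y_2$. ∎

We now produce operators that preserve $Y$. Let $T$ be a monomial with $s+1\geq2$ leaves, one of which is distinguished and has depth $a$. Write $T(v)$ for $T$ with $v$ at the distinguished leaf and $s$ fixed new variables at the others. For a multilinear $f$, put
$$D_Tf:=\sum_v f|_{v\mapsto T(v)},$$
where $v$ runs over the variables of $f$. This map commutes with the permutations of the variables of $f$.

For any monomial $c$, let
$$h_c(A,t):=\sum_{\nu}A^{\operatorname{depth}\nu}\,t^{|c|-2-\operatorname{depth}\nu},$$
where $\nu$ runs over the internal nodes of $c$.

**Lemma 3.2.** *For each $n\ge n_0$ there is a homogeneous element $r_{T,n}\in R$ of degree $s$ such that*
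$$\overline{D_T\kappa_je}=\overline{\kappa_j(r_{T,n}e)}\qquad\text{for all } e\in E(n).$$
*It has the following properties.*

*(a) If $\varepsilon=1$, then*
$$r_{T,n}=(n+j-k)t^s+\sum_{i\le k}A_i^at^{s-a}+\sum_{i>k}(2A_i-t)h_T(A_i,t).$$

*(b) Let $\alpha=1$ if $a=s$, and $\alpha=0$ otherwise. Let $\beta=1$ if $T$ is a comb, and $\beta=0$ otherwise. Then, for either $\varepsilon$,*
$$r_{T,n}\equiv\pm\alpha\sum_{i\le k}A_i^s\ \pm\ 2\beta\sum_{i>k}A_i^s\pmod{tR}.$$

*Proof.* We sort the variables $v$ of $\kappa_je$ into three groups and compute the contribution of each group to $r_{T,n}$.

*The variables $y_1,\dots,y_m$.* Each contributes $\pm t^s$.

*A pair of index $i\le k$.* Put $g=e|_{z_i\mapsto T(z_i)}$. The two substitutions in this pair add up to
$$2\Phi_g(z_i,z_i')=2\Phi_g(z_i,y_1)+2\Phi_g(y_1,z_i').$$
By Lemma 3.1, the contribution is $\pm A_i^at^{s-a}\pm t^s$. Since $k\le1$, there is at most one such pair.

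*A pair of index $i>k$.* This pair has shape $(xx,x)$ in $\kappa_je$. As $\eta=\varepsilon$, the element $\kappa_je$ is symmetric in the two variables of the cherry, so they contribute equally. We must therefore evaluate
$$\pm2\,\overline{e(Tx,x)}\pm\overline{e(xx,T)},$$
where the other pair is treated as in $\kappa_j$.

We have $\overline{e(x,x)}=0$ by Lemma 2.1(a). By (2.3), Lemma 3.1 and induction,
$$\overline{e(c,c')}=\overline{\kappa_j(\rho_{c,c'}e)}$$
for homogeneous polynomials $\rho_{c,c'}$ in $A_i$ and $t$. They satisfy $\rho_{x,x}=0$, $\rho_{c',c}=\mp\rho_{c,c'}$ and
$$\rho_{c^+,c'}=\pm\rho_{c,c'}\,t\pm A_i^bt^{|c|+|c'|-2-b}, \tag{3.1}$$
where $b$ is the depth of the leaf of $c$ that is replaced.

If $\varepsilon=1$, the solution of this recursion is $\rho_{c,c'}=h_ct^{|c'|-1}-h_{c'}t^{|c|-1}$. Since $h_{Tx}=t^s+A_ih_T$, the pair contributes
$$2(t^s+A_ih_T)+(t^s-th_T)=3t^s+(2A_i-t)h_T .$$
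Adding the three groups, and using $m+k+3j=n+j-k$, we obtain (a).

For either $\varepsilon$, (3.1) gives $\rho_{xx,T}\equiv0$ and $\rho_{Tx,x}\equiv\pm\beta A_i^s$ modulo $tR$. This proves (b) when $j=1$.

When $j=2$, it remains to check that the two pairs contribute with the same sign. Let $e^\sigma$ be $e$ with its pairs exchanged, and let $C_i(e)$ be the component of level zero contributed by the $i$-th pair. The elements $\kappa_2e$ and $\kappa_2e^\sigma$ differ by three transpositions of variables. Hence
$$\overline{\kappa_2e^\sigma}=\varepsilon\,\overline{\kappa_2e}\qquad\text{and}\qquad C_2(e)=\varepsilon\, C_1(e^\sigma).$$
Moreover $A_1e^\sigma=(A_2e)^\sigma$ and $te^\sigma=(te)^\sigma$. So if $C_1(e)=\overline{\kappa_2(r(A_1,t)e)}$ for all $e\in E(n)$, then $C_2(e)=\overline{\kappa_2(r(A_2,t)e)}$ with the same polynomial $r$. ∎

If $e\in Y(n)$, then $\kappa_je$ has only components of level greater than $k$. By Lemma 2.1(b), the same holds for $D_T\kappa_je$ and for the product of $\kappa_je$ by a new variable. Consequently
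$$BY\subseteq Y\qquad\text{and}\qquad r_{T,n}Y(n)\subseteq Y(n+s). \tag{3.2}$$
These inclusions do not say that $Y$ is an $R$-submodule, and the operators $r_{T,n}$ depend on $n$. The next lemma deals with both difficulties.

**Lemma 3.3.** *Let $R$ be a polynomial ring generated in degree one, let $t,\ell\in R$ be linear forms, and let $b\in K$. Let $u_1,\dots,u_r$ be homogeneous elements of positive degree such that $R/(t,u_1,\dots,u_r)$ is finite-dimensional.*

*Let $Y$ be a graded subspace of a finitely generated graded $R$-module. Suppose that $Y$ is stable under each $u_i$ and under the operator $\Theta$ that acts in degree $n$ as $(n+b)t+\ell$. Then $\dim Y(n)$ is eventually a quasi-polynomial.*

*Proof.* Let $u$ be a homogeneous element of positive degree that preserves $Y$. We have
$$\Theta u-u\Theta=(\deg u)\,tu,$$
so $tu$ preserves $Y$. Since $\Theta u$ preserves $Y$, so does $\ell u$.

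Put $R_0:=K[t,\ell,u_1,\dots,u_r]$, and let $J$ be the ideal of $R_0$ generated by the $u_i$. Iterating the preceding observation gives $JY\subseteq Y$. With $N:=R_0Y$, we thus have
$$JN\subseteq Y\subseteq N .$$
The ring $R$ is finite over $K[t,u_1,\dots,u_r]$. It follows that $N$ and $JN$ are finitely generated over $R_0$, and that $R_0/J$ is finite over $K[t]$. In particular, $\dim (JN)(n)$ is eventually a quasi-polynomial.

The quotient $Q:=N/JN$ is a finitely generated graded $K[t]$-module. So $t:Q(n)\to Q(n+1)$ is bijective for large $n$. The endomorphisms $t^{-1}\ell$ of these spaces $Q(n)$ are all conjugate, because $t$ and $\ell$ commute. Since $K$ has characteristic zero, the map
$$\Theta=t\,(n+b+t^{-1}\ell)$$
is bijective from $Q(n)$ to $Q(n+1)$ for large $n$. It preserves $Y/JN$. Therefore $\dim(Y/JN)(n)$ is bounded and eventually non-decreasing, hence eventually constant. ∎

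**Proposition 3.4.** *The function $\dim Y(n)$ is eventually a quasi-polynomial.*

*Proof.* We have already treated $\eta=-\varepsilon$, so let $\eta=\varepsilon$. For $s\in\{4,8\}$, put
$$U_s:=\sum_{i>k}A_i^s,\qquad U_s':=\sum_{i\le k}A_i^s.$$
As $d\le2$, these polynomials in the $A_i$ have no common zero other than the origin, over an algebraic closure of $K$. We apply (3.2) to two combs with $s+1$ leaves, whose distinguished leaves have depths $1$ and $s$. Modulo $tR$, the resulting operators are
$$\pm2U_s\qquad\text{and}\qquad \pm U_s'\pm2U_s .$$

*Case $\varepsilon=1$.* Let $T_0$ be a monomial with $s+1$ leaves that is not a comb. Then $r_{T_0,n}\in tR$. By Lemma 3.2(a), the difference $r_{T,n}-r_{T_0,n}$ does not depend on $n$. Hence $Y$ is stable under fixed homogeneous elements of $R$ that are congruent to $U_s$ and $U'_s$ modulo $t$. It is also stable under $B$.

Taking for $T$ a cherry gives an operator $\Theta$ of the form required in Lemma 3.3. That lemma now applies.

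*Case $\varepsilon=-1$.* Here $t^2=0$, so $tR$ annihilates both $E/tE$ and $tE$. Consider the subspaces
$$(Y+tE)/tE\subseteq E/tE\qquad\text{and}\qquad Y\cap tE\subseteq tE.$$
By (3.2), both are stable under the central elements $B^2$, $U_s$ and $U_s'$. The algebra $R$ is finite over the commutative subalgebra that these elements generate. So both subspaces are finitely generated graded modules over this subalgebra. Their dimensions in degree $n$ are eventually quasi-polynomials, and they add up to $\dim Y(n)$. ∎

### 3.2. Final step

By Lemma 2.2, we may assume that $\mathcal V$ has type $(\varepsilon,2)$.

Put $\mathcal V_2:=\mathcal V$. For $d=2,1$, let $I^{(d)}$ be the ideal generated by the top module of $\mathcal V_d$, and put $\mathcal V_{d-1}:=\mathcal V_d/I^{(d)}$. Let $e_d(n)$ be the dimension in degree $n$ of the top module of $\mathcal V_d$, which is regarded as having type $(\varepsilon,d)$. For large $n$,
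$$c_n=\dim I^{(2)}_n+\dim I^{(1)}_n+e_0(n).$$

The multiplicities of level $d$ in $I_n^{(d)}$ are eventually quasi-polynomials, by Corollary 2.5. By Proposition 2.6, each multiplicity of lower level has the form
$$e_d(n-j)-\dim Y(n-j).$$
It is eventually a quasi-polynomial, by Proposition 3.4. The dimensions of the irreducible modules involved are polynomials in $n$. Therefore $c_n$ is eventually a quasi-polynomial.

It remains to find its leading term. The function $e_2(n)$ is eventually a polynomial with nonnegative integer values, and
$$c_n\geq e_2(n)\,n(n-3)/2 .$$
If this polynomial were not constant, we would have $\liminf c_n/n^3\geq1/2$, contrary to the hypothesis. So $e_2(n)$ is eventually a constant $e_2$.

By Corollary 2.5, $e_1(n)$ is eventually a polynomial of degree at most one, and $e_0(n)$ is eventually a constant $e_0$. The multiplicities of lower level are at most $e_d(n-j)$. Hence
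$$c_n=\tfrac12e_2\,n^2+n\,e_1(n)+e_0+O\bigl(e_2\,n+e_1(n)\bigr).$$
Either $c_n$ is eventually zero, or $c_n\sim an^k$ with $a>0$ and $k\le2$. ∎

## 4. Proofs of Theorem 1.3 and Corollary 1.4

We use Bergman's gap theorem in the following form [5, Lemma 2.4]. Let $\Lambda$ be a graded associative algebra generated by finitely many elements of degree one. If $\dim\Lambda_s\le s$ for some $s\ge1$, then the sequence $\dim\Lambda_n$ is bounded.

*Proof of Theorem 1.3.* By Lemma 2.2, we may assume that $\mathcal V$ has type $(\varepsilon,1)$. Since $c_n\geq(n-1)\dim E(n)$, we have $\dim E(n)=o(n)$.

Let $\Lambda$ be the algebra of operators on $E$ generated by $t,B,B'$. By Lemma 2.4(b), $E$ is a finitely generated $\Lambda$-module. By the same lemma, $E$ is generated under $t,S_1,S_1'$ by finitely many homogeneous elements $f_1,\dots,f_r$.

By Lemma 2.3, an element of $\Lambda_s$ commutes with each of $t,S_1,S_1'$ up to the factor $\varepsilon^s$. It is therefore zero as soon as it annihilates all the $f_i$. Consequently
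$$\dim\Lambda_s\le\sum_i\dim E(s+\deg f_i)=o(s).$$
Bergman's theorem shows that $\dim \Lambda_n$ is bounded, and hence so is $\dim E(n)$.

Proposition 2.6 now gives $\dim I_n=O(n)$. The variety $\mathcal V/I$ has type $(\varepsilon,0)$, so its codimensions are bounded by Lemma 2.4(a). ∎

*Proof of Corollary 1.4.* Suppose that $\deg\mathcal V<1$. By Lemma 2.2, we may work with varieties of type $(\varepsilon,0)$, whose codimensions are bounded by Lemma 2.4(a). This recovers the first gap of [8].

If such a variety is anticommutative, then $t=0$ when $\varepsilon=1$, and $t^2=0$ when $\varepsilon=-1$. It is then nilpotent, again by Lemma 2.4(a).

Theorems 1.2 and 1.3 exclude all other values missing from Table 1. The variety of commutative associative algebras has $c_n=1$. The remaining values are realized in Examples A.1 and A.2. ∎

## Appendix A. Examples

For the variety generated by an algebra with a given basis, $c_n$ is the dimension of a space of functions on the multilinear monomials. This space is spanned by the *evaluation functions*: substitute basis elements for the variables, and read off one coordinate.

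Our examples use sets of words on $\{0,1\}$ that are closed under taking factors. For $0<\gamma<1$, put $G_\gamma:=\{\lceil i^{1/\gamma}\rceil:i\geq1\}$, and put $G_0:=\{1\}$. For $k\ge1$ and $0\le\gamma<1$, let $L(k,\gamma)$ consist of:

- all words with at most $k$ ones;
- the words with exactly $k+1$ ones in which the number of zeros between the first two ones belongs to $G_\gamma$.

Let $L'(k,\gamma)$ be the subset in which the words with $k+1$ ones must begin with a one. Both sets are closed under taking factors.

The numbers of words of length $n$ with $k+1$ ones are $\Theta(n^{k+\gamma})$ in $L(k,\gamma)$ and $\Theta(n^{k-1+\gamma})$ in $L'(k,\gamma)$. These estimates remain valid if we count only *good* words, those in which every one is followed by a zero.

### A.1. Examples coming from left and right multiplications

The following algebras are those used in [7, 9] for periodic and Sturmian words.

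**Example A.1.** Let $L$ be closed under taking factors, with $p(n)$ words of length $n$. Take the algebra with basis $v$ and $u_w$ ($w\in L$), and products
$$vv=u_\emptyset,\qquad u_wv=u_{w0},\qquad vu_w=u_{w1}.$$
All other products are zero, and $u_w=0$ for $w\notin L$.

The nonzero evaluation functions are of two kinds. Substituting $v$ everywhere gives $p(n-2)$ functions, the indicators of certain shapes of combs. The others are indexed by a variable $x_i$ and a word $w\in L$ of length $n-1$. Such a function indicates that the monomial is obtained from $x_i$ by multiplying by variables on the sides prescribed by $w$.

Restrict the functions of the second kind with $i<n$ to the combs whose cherry contains $x_n$. They then have disjoint nonempty supports. Hence
$$(n-1)\,p(n-1)\le c_n\le n\,p(n-1)+p(n-2).$$
For $L=L(k,\gamma)$ we obtain $c_n=\Theta(n^{k+1+\gamma})$. This realizes every $\alpha\geq2$.

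### A.2. Commutative and anticommutative examples

The next construction is a variant of the word algebras of [3, 4, 11].

**Example A.2.** Take the $\eta$-commutative algebra with basis $v_0,v_1$ and $u_w$ ($w\in L$), and products
$$u_wv_i=\eta\,v_iu_w=u_{wi}.$$
All other products are zero, and again $u_w=0$ for $w\notin L$.

The evaluation functions are spanned by the functions $\psi_{i,Q,w}$ defined as follows. Substitute $u_\emptyset$ for $x_i$, $v_1$ for the variables in a set $Q$, and $v_0$ for the rest; then read the coefficient of $u_w$. Writing $|w|_1$ for the number of ones in $w$, we get
$$c_n\le\sum_{w\in L,\ |w|=n-1}n^{1+|w|_1}. \tag{A.1}$$

For a lower bound, fix $l$ and split the variables into three sets $X_1,X_2,X_3$, each of size at least $\lfloor n/3\rfloor$. Consider the triples $(i,Q,w)$ such that $x_i\in X_1$, the set $Q\subseteq X_2$ has $l$ elements, and $w\in L$ is a good word of length $n-1$ with $l$ ones.

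For each triple, choose a left-normed monomial that starts with $x_i$ and has its other variables in positions $1,\dots,n-1$, subject to three conditions:

- the variables of $Q$ occupy the positions of the ones of $w$;
- each of them is followed by a variable of $X_3$;
- position $1$ holds a variable of $X_3$ if $w$ begins with a zero.

Antisymmetrize each variable of $Q$ with its successor, and call the result $f_{i,Q,w}$.

Let $(i',Q',w')$ be another such triple, with $\psi_{i',Q',w'}(f_{i,Q,w})\ne0$. The antisymmetrizations force $Q'=Q$. In every term, $x_i$ is the only variable of $X_1$ in the cherry, so $i'=i$. Then $w'$ is obtained from $w$ by moving some of its ones one step to the right. Moreover $\psi_{i,Q,w}(f_{i,Q,w})=1$.

The matrix of these values is therefore unitriangular, and $c_n$ is at least the number of triples. Comparing with (A.1), we obtain
$$c_n=\Theta(n^{2k+1+\gamma})\ \text{ for } L'(k,\gamma),\qquad c_n=\Theta(n^{2k+2+\gamma})\ \text{ for } L(k,\gamma).$$
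This realizes every $\alpha\geq3$. The same bounds give degree $1$ for $L=\{0^n:n\ge0\}$, and degree $2$ for $L=\{0^n,\,10^n:n\ge0\}$.

**Example A.3.** Take the $\eta$-commutative algebra with basis $v$, $b_1,b_2,b_3$, $w_1,w_2,w_3$ and $u_0,u_1,\dots$. Its nonzero products, up to $\eta$-commutativity, are
$$b_1b_2=w_3,\quad b_2b_3=w_1,\quad b_3b_1=w_2,\qquad w_ib_i=u_0,\qquad u_iv=u_{i+1}.$$

For $n\geq4$, substitute $b_1,b_2,b_3$ for three variables and $v$ for the others. The resulting function is supported on the combs whose submonomial of degree three consists of those variables. Up to sign, it depends only on the set of the three variables. This gives $\binom n3$ functions with disjoint supports.

Every other nonzero evaluation assigns a value different from $v$ to at most two variables, and these evaluations span a space of dimension $O(n^2)$. Thus
$$c_n=\binom n3+O(n^2),$$
and the constant in Theorem 1.2 cannot be improved.
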